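# The Sample Complexity of Approximately Dominant-Strategy Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how many samples a seller needs to learn a nearly optimal multi-dimensional auction that is nearly truthful in dominant strategies. There are $n\ge 2$ bidders, each with a Lipschitz valuation that depends on $m$ independent parameters. The learned auction must be individually rational, let no bidder gain more than $\eta$ by misreporting at any profile, and come within $\epsilon$ of the optimal dominant-strategy revenue. The paper shows that the sample complexity is $nm/(\epsilon\eta)$, up to a factor $O(\log^2(1/\epsilon))$, whenever $\eta\le\epsilon/n$ and $\epsilon\le c/(n+\log(1/\eta))^2$. This answers the dominant-strategy case of a tightness question of Gonczarowski and Weinberg (2021). The upper bound improves the earlier bound of $O(nm/(\epsilon^2\eta))$, and its proof uses the concavity of optimal revenue in the incentive slack to control overfitting. The lower bound shows that the linear dependence on $1/\eta$ is necessary as soon as there are two bidders.

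## 1 Introduction

This paper studies the learning of multi-dimensional auctions from data. A seller does not know the distribution of the bidders' types but holds independent samples from it. She wants an auction that has nearly optimal revenue and in which truthful bidding is nearly optimal whatever the other bidders do. There are therefore two errors to control: the *revenue error* $\epsilon$ and the *incentive slack* $\eta$. The paper identifies how the number of samples depends on both.

Gonczarowski and Weinberg (2021) showed that polynomially many samples suffice in a general model. It allows any outcome space and any valuations that are Lipschitz functions of independent parameters. They asked whether their bounds are tight, a question that they also attribute to Guo, Huang, Tang, and Zhang (2021). For dominant strategies, the best earlier bound that we know of comes from rounding each of the $nm$ parameters to a grid of width $\Theta(\eta)$ and learning the rounded distribution in total variation distance. By a theorem of Guo et al. (2021), this takes $O(nm/(\epsilon^2\eta))$ samples. That theorem is tight for general learning problems on a grid, so an improvement must use something about auctions.

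The main result is as follows. Scale the valuations so that welfare is at most $1$ and each valuation is $1$-Lipschitz. For $n\ge2$, $\eta\le \epsilon/n$, and $\epsilon\le c/(n+\log(1/\eta))^2$, where $c$ is an absolute constant, the sample complexity lies between

$$\Omega\!\left(\frac{nm}{\epsilon\eta}\right)\qquad\text{and}\qquad O\!\left(\frac{nm}{\epsilon\eta}\log^2\frac1\epsilon\right).$$

The upper bound does not need the last condition on $\epsilon$. For multi-item auctions with additive or unit-demand bidders it holds for every $\eta\le\epsilon$, and at $\eta=\epsilon$ it lowers the exponent of $1/\epsilon$ from three to two.

How can a seller succeed with too few samples to learn the rounded distribution? Suppose the empirically optimal auction earns much more on the empirical distribution than on the true one. Then its revenue is correlated with the sampling error. The paper shows that small random perturbations of the bids can push the empirical distribution a second step in the direction of this error. The perturbed auction has slightly more slack, and its empirical revenue rises by roughly the amount of overfitting. Optimal revenue is concave in the slack, so this gain is at most the gain from the slack that the seller has already used. The slack thus pays for the overfitting.

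Why is a factor $1/\eta$ needed? One parameter can hold $\Theta(1/\eta)$ types that the incentive constraints distinguish. The paper constructs an environment in which these types come in pairs and a good auction must sacrifice revenue on one type of each pair. Only one type of each pair occurs, and the seller must observe it to know which.

**Related Work.** Cole and Roughgarden (2014) initiated the study of the sample complexity of optimal auctions. Guo, Huang, and Zhang (2019) settled the single-item case, where $\tilde\Theta(n/\epsilon^2)$ samples are needed for values in $[0,1]$. For multiple items, Morgenstern and Roughgarden (2016) and Cai and Daskalakis (2017) learn simple auctions with constant-factor guarantees. Teng and Wang (2025) give nearly tight bounds for learning the best item prices for a unit-demand buyer.

The closest works are Gonczarowski and Weinberg (2021), whose model this paper uses, and Guo et al. (2021). Both optimize over the product of the rounded empirical marginals, as Devanur, Huang, and Psomas (2016) did for single-parameter bidders. The algorithm here is a smoothed version of that procedure, and the improvement comes from the analysis. Brustle, Cai, and Daskalakis (2020) derive polynomial bounds from robustness to perturbations of the prior and extend them to structured correlations.

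With one bidder, slack can be removed by discounting prices (Balcan, Blum, Hartline, and Mansour, 2008, who credit Nisan; see also Hart and Nisan, 2025). The sample complexity is then bounded independently of $\eta$, so the lower bound of this paper needs a second bidder. Balseiro, Besbes, and Castro (2024) study how much revenue slack can add with one buyer.

Several ingredients of the proofs are standard. Replacing bids by random surrogates comes from black-box reductions (Hartline and Lucier, 2010; Hartline, Kleinberg, and Malekian, 2011). Transporting an empirical measure along dyadic partitions goes back to Dudley (1969) and Ajtai, Komlós, and Tusnády (1984). Add-one smoothing is known to control $\chi^2$ divergence (Kamath, Orlitsky, Pichapati, and Suresh, 2015). The self-bounding argument is similar in spirit to localization in learning theory (Bartlett, Bousquet, and Mendelson, 2005). The lower bound uses weak monotonicity (Bikhchandani et al., 2006) and ends with the unseen-points argument of Ehrenfeucht, Haussler, Kearns, and Valiant (1989).

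**Future Directions.** Three questions remain. First, the lower bound uses the freedom of the general model to choose outcomes and valuations. It does not show that the dependence on $\eta$ is tight for additive bidders. Second, the two bounds differ by a factor $\log^2(1/\epsilon)$ and are matched only in the stated range of parameters. Third, as in the earlier work, the algorithm solves an optimal mechanism design problem on a grid and is not computationally efficient.

## 2 Preliminaries

There are $n$ bidders and an arbitrary set $X$ of outcomes. Bidder $i$ has a type $t_i\in[0,1]^m$ and a value $v_i(t_i,x)\ge0$ for outcome $x$. Values extend to lotteries by taking expectations. The seller knows the *environment* $(X,v_1,\dots,v_n)$. The $d=nm$ coordinates of the profile $t$ are independent, with unknown joint distribution $F$.

Valuations are scaled so that, for all $x$, $t$, and $t'$,

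$$\sum_i v_i(t_i,x)\le1,\qquad |v_i(t_i,x)-v_i(t_i',x)|\le\|t_i-t_i'\|_\infty .$$

Let $\Lambda\in[1,n]$ be such that

$$\sum_i|v_i(t_i,x)-v_i(t_i',x)|\le\Lambda\|t-t'\|_\infty .$$

One can always take $\Lambda=n$. For $m$ items and additive or unit-demand bidders with item values in $[0,1]$, dividing all valuations by $m$ gives $\Lambda=1$.

A *mechanism* on a domain $T=\prod_iT_i$, where $T_i\subseteq[0,1]^m$, maps each profile measurably to a lottery $x(t)$ and expected payments $p_i(t)\ge0$. Its revenue is $\mathrm{Rev}_F(M)=\mathbf E_{t\sim F}[\sum_ip_i(t)]$.

**Definition 2.1.** A mechanism is *individually rational* (IR) if $p_i(t)\le v_i(t_i,x(t))$ for all $i$ and $t$. It is *$\eta$-dominant-strategy incentive compatible* ($\eta$-DSIC) if, for all $i$, $t$, and $t_i'$,

$$v_i(t_i,x(t))-p_i(t)\ \ge\ v_i(t_i,x(t_i',t_{-i}))-p_i(t_i',t_{-i})-\eta .$$

A mechanism with both properties is *$\eta$-feasible*.

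The benchmark $\mathrm{OPT}(F)$ is the supremum of the revenue of $0$-feasible mechanisms. Requiring nonnegative payments does not lower it. If the infimum of bidder $i$'s payments at some $t_{-i}$ is negative, subtracting that infimum from all of them preserves exact incentive compatibility and IR. The lower bound below also applies to learners that use negative payments.

**Definition 2.2.** A learner sees $N$ independent profiles from $F$ and outputs a mechanism on $[0,1]^d$. It *succeeds* if the mechanism is $\eta$-feasible and has revenue at least $\mathrm{OPT}(F)-\epsilon$. The *sample complexity* is the least $N$ such that every environment has a learner that succeeds with probability at least $2/3$ for every $F$.

The upper bound uses two ways of building new mechanisms from old ones. The first perturbs the reports.

**Definition 2.3.** A *surrogate map* from $T'$ to $T$ with *displacement* $h$ is a random tuple $(\pi_1,\dots,\pi_n,H)$ such that $\pi_i:T_i'\to T_i$, $\ \|\pi_i(t_i)-t_i\|_\infty\le H$ for all $i$ and $t_i$, and $\mathbf E[H]\le h$. We write $\pi(t)=(\pi_i(t_i))_i$.

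The map is drawn independently of the reports. It may move types far, provided that it does so rarely.

**Lemma 2.4.** Let $M$ be $\alpha$-feasible on $T$, with total payment $r(\cdot)$. Let $\pi$ be a surrogate map from $T'$ to $T$ with displacement $h$. Define $M\circ\pi$ as follows: on report $t$, set $s=\pi(t)$, choose $x(s)$, and charge bidder $i$ the amount $\min\{p_i(s),v_i(t_i,x(s))\}$. Then $M\circ\pi$ is $(\alpha+3h)$-feasible on $T'$, and its total payment at $t$ is at least $\mathbf E[r(\pi(t))]-\Lambda h$.

*Proof.* Payments are nonnegative and IR by construction. Fix a realization of the map. Since $p_i(s)\le v_i(s_i,x(s))$, bidder $i$'s charge falls short of $p_i(s)$ by at most $|v_i(s_i,x(s))-v_i(t_i,x(s))|$. Each such shortfall is at most $H$, and their sum is at most $\Lambda H$.

Suppose bidder $i$ reports $t_i'$, and let $s'=(\pi_i(t_i'),s_{-i})$. Her utility is at most

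$$\begin{aligned}v_i(t_i,x(s'))-p_i(s')+H&\le v_i(s_i,x(s'))-p_i(s')+2H\\&\le v_i(s_i,x(s))-p_i(s)+\alpha+2H\\&\le v_i(t_i,x(s))-p_i(s)+\alpha+3H .\end{aligned}$$

Her truthful utility is at least $v_i(t_i,x(s))-p_i(s)$. Taking expectations over the map proves both claims. ∎

The second way mixes mechanisms.

**Lemma 2.5.** Fix a domain and a distribution on it, and let $V(\alpha)$ be the supremum of the revenue of $\alpha$-feasible mechanisms. Then $V$ is concave.

*Proof.* Run an $\alpha$-feasible mechanism with probability $q$ and an $\alpha'$-feasible mechanism otherwise. Utilities and payments are averaged, so the mixture is $(q\alpha+(1-q)\alpha')$-feasible and has the averaged revenue. ∎

## 3 Statistical Hardness

In this section, we prove the lower bound.

**Theorem 3.1.** There is an absolute constant $c>0$ with the following property. Let $n\ge2$, $m\ge1$, and $0<\eta\le\epsilon<1$, with $\epsilon\le c/(n+\log(1/\eta))^2$. There is an environment in which every learner with at most $c\,nm/(\epsilon\eta)$ samples succeeds with probability at most $1/5$ for some product distribution.

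In the construction, one bidder acts as a *monitor*. Two of his types each call for a decision between the signs $+$ and $-$, and the seller loses revenue from him unless the two decisions agree. The other bidders have rare types that care about only one of the two decisions. These types form two chains with geometrically decreasing values, and their incentive constraints carry each sign from the top of a chain down to scale $\eta$. At that scale there are many pairs of types, and one type in each pair forces the two decisions to disagree.

### 3.1 The Environment

We build an environment in which welfare and the Lipschitz constants are at most $12$. Dividing all valuations by $12$ restores the scaling of Section 2 and changes only the constant $c$.

Let $\gamma=2^{-11}/n$ and $h_i=\gamma2^{-i}$. Let $k$ be the largest even integer with $h_k\ge40\eta$, and set

$$h=h_k,\qquad L=\lfloor 1/(8h)\rfloor,\qquad D=(n-1)m,\qquad w=2^{11}\epsilon .$$

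For small enough $c$ we have $k\ge2$ and $L\ge60$. Also $h<160\eta$, so $L=\Omega(1/\eta)$. Bidder $n$ is the monitor. The others are the *main bidders*, and their coordinates are indexed by $j\in[D]$.

**Outcomes.** Each outcome has a *side* $\omega\in\{0,1,2\}$ and a *sign* $s\in\{+,-\}$. Let $X_\omega^s$ be the set of outcomes with side $\omega$ and sign $s$.

- Each of $X_0^+$, $X_0^-$, and $X_1^-$ contains one outcome.
- $X_1^+$ contains an outcome $x_\sigma$ for every $\sigma\in\{0,1\}^{[D]\times[L]}$.
- $X_2^s$ contains one *plain* outcome and, for each main bidder, one *premium* outcome.

**The monitor.** His valuation depends only on his first parameter. It is zero at $0$. At $1/4,1/2,3/4,1$ it equals four types named $1,2,+,-$, and it is linear between these points.

- Type $\omega\in\{1,2\}$ values outcomes of side $\omega$ at $1$ and all others at $0$. Its *home* outcomes are those of side $\omega$.
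- Type $s\in\{+,-\}$ values the outcome in $X_0^s$ at $3$, the other outcomes of sign $s$ at $2$, and outcomes of the opposite sign at $1$. Its home outcome is the one in $X_0^s$.

**The main bidders.** Each coordinate $j$ carries a list of *marks*. A mark has a height and a set of outcomes that it *wants*. Let $\omega(i)$ be $1$ for odd $i$ and $2$ for even $i$.

- For each sign $s$, the mark $a_0^s$ has height $h_0=\gamma$. It wants only the premium outcome of sign $s$ of the bidder who owns coordinate $j$.
- For each sign $s$ and $1\le i\le k$, the mark $a_i^s$ has height $h_i$ and wants $X^s_{\omega(i)}$.
- For $\ell\in[L]$ and $b\in\{0,1\}$, the *leaf* $\lambda_{\ell b}$ has height $h$. It wants $X_2^-$ and every $x_\sigma$ with $\sigma_{j\ell}=b$.

Place each mark $a$ at a point $z_a$ so that the intervals with center $z_a$ and radius $\mathrm{height}(a)$ are disjoint and lie in $(0,1]$. This is possible because their total length is at most $8\gamma+4Lh<1$. A main bidder's value for $x$ is the maximum of

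$$\big(\mathrm{height}(a)-|t_j-z_a|\big)^+$$

over her coordinates $j$ and the marks $a$ of $j$ that want $x$. It is zero if there is no such mark. This valuation is $1$-Lipschitz and at most $\gamma$.

**Distributions.** For $\tau\in\{0,1\}^{[D]\times[L]}$, define $F_\tau$ as follows. The monitor is uniform over his four types. Independently, each coordinate $j\in[D]$ lies

- at each mark $a_0^s$ with probability $w/(\gamma D)$;
- at each mark $a_i^s$, for $i\ge1$, with probability $w/D$;
- at each leaf $\lambda_{\ell,\tau_{j\ell}}$ with probability $w/(4LD)$;
- at $0$ otherwise.

The expected number of nonzero main coordinates is

$$\rho=w(2/\gamma+2k+1/4)=O\big(\epsilon(n+\log(1/\eta))\big).$$

For small enough $c$ we therefore have $\rho\le1/2$ and $4\rho^2\le\epsilon$.

When a coordinate $j$ is fixed, we identify a mark $a$ with the main bidders' profile that has $t_j=z_a$ and zeros elsewhere. For any profile $t$ of the main bidders, let $R(t)$ be the total payment of all bidders, summed over the monitor's four types. Revenue equals $\mathbf E[R(t)]/4$.

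### 3.2 Revenue Bounds

A seller who knows $\tau$ can keep the two signs in agreement whenever at most one main coordinate is nonzero.

**Lemma 3.2.** For each $\tau$ there is a $0$-feasible mechanism $M_\tau$ whose function $R=R_\tau$ is nonnegative and takes the following values. It equals $7+\gamma$ at the marks $a_0^s$. It equals $7$ at the zero profile, at the marks $a_i^s$ with $i\ge1$, and at the leaves $\lambda_{\ell,\tau_{j\ell}}$.

*Proof.* Let $\sigma$ be the bitwise complement of $\tau$. The *chooser* is the first main bidder whose reported valuation is not identically zero. The mechanism computes her favorite entry in each of two menus.

- Menu 1 offers $x_\sigma$ and the outcome in $X_1^-$ for free.
- Menu 2 offers the two plain outcomes for free and her own two premium outcomes at price $\gamma$.

If there is no chooser, both choices are the free entries of sign $-$. Break ties so that both choices have sign $s$ at every $a_i^s$, with the premium outcome chosen at $a_0^s$. Break ties at $\lambda_{\ell,\tau_{j\ell}}$ so that both choices have sign $-$, which is possible because this leaf does not want $x_\sigma$.

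The monitor also faces a menu. For $\omega\in\{1,2\}$, he may pay $1$ to have the choice from menu $\omega$ carried out, in which case the chooser pays its price. He may instead buy the outcome in $X_0^s$, at price $2$ if one of the two choices has sign $s$ and at price $3$ otherwise. Finally, he may decline to participate. To accommodate this, add to $X$ one further outcome, of side $0$ and sign $+$, that he may take for free only as described below.

It is enough to treat nonparticipation on the interpolated types, which have probability zero, and this can be done without the extra outcome. We therefore fix the following convention for the whole section and do not add it. The monitor's value for every outcome is raised by the same amount $3\psi(u)$, where $u$ is his first parameter and

$$\psi(u)=\min\{1,\ 4\,\mathrm{dist}(u,\{1/4,1/2,3/4,1\})\}.$$

This leaves his four types and all his incentive constraints unchanged. It makes his value for each outcome at least that of the nearest of the four types, because the interpolation is $12$-Lipschitz and the distance is at most $1/4$. The Lipschitz constant becomes at most $24$, so we rescale by $24$ in place of $12$. His menu consists of the four priced entries above.

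Type $\omega$ gets utility $0$ from entry $\omega$ and less from the others. Type $s$ gets utility $1$ from $X_0^s$ if some choice has sign $s$, and utility $0$ otherwise. No other entry gives him more. Assign these entries to the four types, and give every other type a favorite entry. The monitor's incentive and IR constraints then hold. When the two signs agree, his four payments sum to $1+1+2+3=7$, which gives the stated values of $R_\tau$.

It remains to check the main bidders. At the monitor's four types, the entry he takes does not depend on their reports. If he takes an outcome of side $0$, or if an earlier main bidder reports a nonzero valuation, a main bidder's report affects neither the outcome nor her payment. Otherwise, each report gives her either an entry of her own menu or an outcome chosen without her. She values the latter the same as some free entry of her menu. Truthful reporting is therefore optimal and gives nonnegative utility.

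At an interpolated type, the monitor's favorite entry could depend on the main bidders' reports. We avoid this by routing the interpolation through constant valuations, as Lemma B.1 describes. That lemma replaces the linear interpolation and the shift above, leaves the four types unchanged, and extends $M_\tau$ from these types to a $0$-feasible mechanism on the whole type space. The final rescaling is by the absolute constant given there. ∎

Now fix any $\eta$-feasible mechanism $M$ and a profile $t$ of the main bidders. Only the monitor's four types are used from here on. For $\omega\in\{1,2\}$, let $\phi_\omega^s(t)$ be the probability of an outcome in $X_\omega^s$ when the monitor has type $\omega$. Let $e_1(t),e_2(t),e_+(t),e_-(t)$ be the probabilities that his four types do not get a home outcome. Thus $\phi_\omega^++\phi_\omega^-+e_\omega=1$. Define the *defect*

$$\kappa(t)=e_1+e_2+e_++e_-+|\phi_1^+-\phi_2^+| .$$

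Note that $|\phi_1^s-\phi_2^s|\le\kappa$ for both signs.

**Lemma 3.3.** The monitor's four payments at $t$ sum to at most $7-\kappa(t)+2\eta$.

*Proof.* By IR, type $\omega$ pays at most $1-e_\omega$. Type $s$ values every outcome at $1$ or more, so reporting $\omega$ gives him utility at least

$$(1+\phi_\omega^s)-(1-e_\omega)=\phi_\omega^s+e_\omega .$$

The truthful utilities of types $+$ and $-$ therefore sum to at least

$$\max_\omega\phi_\omega^++\max_\omega(1-\phi_\omega^+)-2\eta=1+|\phi_1^+-\phi_2^+|-2\eta .$$

Their values for their own lotteries sum to at most $6-e_+-e_-$. Subtract the utilities from the values and add the payments of types $1$ and $2$. ∎

Fix a coordinate $j$. Let $y^s$ be the probability that $a_0^s$ gets the outcome it wants when the monitor has type $2$. Define

$$C_j^s=1-y^s+\sum_{i=0}^k\kappa(a_i^s),\qquad C_j=C_j^++C_j^- .$$

The next lemma shows that the mechanism loses either on the chains or on one leaf of every pair.

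**Lemma 3.4.** For every $j$ and $\ell$ there is a bit $b=b_{j\ell}(M)$ with $\kappa(\lambda_{\ell b})+3C_j\ge1/4$.

*Proof.* Fix a type of the monitor and two marks $a,a'$ of coordinate $j$. Let $v$ be the valuation of the bidder who owns $j$. Adding her two incentive constraints between these profiles and using $v(a,x(a'))\ge0$ gives

$$v(a',x(a'))\ \ge\ v(a',x(a))-v(a,x(a))-2\eta. \tag{1}$$

We first follow the chains. Define

$$y_i^s=\phi^s_{\omega(i)}(a_i^s),\qquad u_i^s=\phi^s_{\omega(i+1)}(a_i^s)-2e_{\omega(i+1)}(a_i^s).$$

Then $y_0^s\ge y^s$ and $u_i^s\ge y_i^s-3\kappa(a_i^s)$. For $i<k$, apply (1) to $a=a_i^s$ and $a'=a_{i+1}^s$, with the monitor of type $\omega(i+1)$. The mark $a_i^s$ has height $2h_{i+1}$ and wants no outcome of side $\omega(i+1)$. Hence $y_{i+1}^s\ge u_i^s-2\eta/h_{i+1}$. Since $\sum_{i=1}^k1/h_i\le2/h$, induction gives

$$u_i^s\ \ge\ 1-3C_j^s-4\eta/h\qquad(0\le i\le k). \tag{2}$$

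We now turn to the leaves. Consider the lottery at $a_k^+$ when the monitor has type $1$. For some bit $b$, the outcomes $x_\sigma$ with $\sigma_{j\ell}=b$ have probability at least $\phi_1^+(a_k^+)/2$ in this lottery. Let $\lambda=\lambda_{\ell b}$. Since $k$ is even, $a_k^+$ wants only outcomes of side $2$. Inequality (1) with $a=a_k^+$, $a'=\lambda$, and monitor type $1$ gives

$$\phi_1^+(\lambda)+e_1(\lambda)\ \ge\ \tfrac12\phi_1^+(a_k^+)-e_1(a_k^+)-2\eta/h\ =\ \tfrac12u_k^+-2\eta/h .$$

Similarly, (1) with $a=a_{k-1}^-$, $a'=\lambda$, and monitor type $2$ gives

$$1-\phi_2^+(\lambda)=\phi_2^-(\lambda)+e_2(\lambda)\ \ge\ u_{k-1}^--2\eta/h .$$

The two left-hand sides sum to at most $1+\kappa(\lambda)$. By (2),

$$\kappa(\lambda)\ \ge\ \tfrac12-3C_j-10\eta/h\ \ge\ \tfrac14-3C_j .\qquad∎$$

*Proof of Theorem 3.1.* We first compare $M$ with $M_\tau$ at each profile. By IR, at a mark of height $h'$ the main bidders contribute at most $4h'$ to $R$. At $a_0^s$ they contribute at most $\gamma(y^s+\kappa(a_0^s))$, because a premium outcome is home only for monitor type $2$. By Lemmas 3.2 and 3.3, the quantity $R_\tau-R+2\eta$ is at least

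- $0$ at the zero profile;
- $\gamma(1-y^s)+(1-\gamma)\kappa(a_0^s)\ge\gamma\big(1-y^s+\kappa(a_0^s)\big)$ at $a_0^s$;
- $\kappa(a_i^s)-4h_i$ at $a_i^s$, for $i\ge1$;
- $\kappa(\lambda)-4h$ at each leaf $\lambda$ in the support of $F_\tau$;
- $-7-4n\gamma\ge-8$ at every other profile.

Two or more main coordinates are nonzero with probability at most $\rho^2/2$. A profile with a single mark has $\theta$ times the probability of that mark, where $\theta=(1-\rho/D)^{D-1}\ge1/2$. Therefore

$$4\big(\mathrm{Rev}_{F_\tau}(M_\tau)-\mathrm{Rev}_{F_\tau}(M)\big)\ \ge\ \frac{\theta w}{D}\sum_{j}\Big(C_j+\frac1{4L}\sum_\ell\kappa(\lambda_{\ell,\tau_{j\ell}})-9\gamma\Big)-2\eta-4\rho^2 .$$

Let $\mu$ be the fraction of the $DL$ pairs $(j,\ell)$ with $\tau_{j\ell}=b_{j\ell}(M)$. By Lemma 3.4, the right-hand side is at least $\theta w(\mu/16-9\gamma)-3\epsilon$. If $\mu\ge1/4$, this is at least $w/256-3\epsilon=5\epsilon$. In that case $M$ misses $\mathrm{OPT}(F_\tau)$ by more than $\epsilon$.

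Now draw $\tau$ uniformly and give the learner $N\le DL/(10w)$ samples. The bits $b_{j\ell}(M)$ depend only on the learner's output; define them arbitrarily if the output is not $\eta$-feasible. The expected number of leaves in the samples is $Nw/4\le DL/40$. By Markov's inequality, with probability at least $9/10$ there are at least $3DL/4$ pairs $(j,\ell)$ for which no leaf is observed.

Given the samples and the learner's randomness, the bits $\tau_{j\ell}$ of these pairs are independent and uniform. By Lemma A.1, at least a third of them equal $b_{j\ell}(M)$, except with probability $e^{-DL/24}\le1/10$. Thus $\mu\ge1/4$ with probability at least $4/5$, and for some $\tau$ the learner succeeds with probability at most $1/5$. Finally, $DL/(10w)=\Omega(nm/(\epsilon\eta))$. ∎

## 4 Revenue Approximation

In this section, we show that empirical revenue maximization on a grid nearly matches the lower bound. The notation of Section 3 is no longer in force.

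Assume $0<\eta\le\epsilon/\Lambda$ and $\epsilon\le 1/2$. Let $K$ and $J$ be the least integers with $2^{-K}\le\eta/12$ and $2^{-J}\le\epsilon/12$, so that $J\le K$. Set $h=2^{-K}$ and $G=\{0,h,\dots,1-h\}$. *Rounding* replaces each coordinate by the largest point of $G$ that does not exceed it. It is a surrogate map with displacement $h$.

> **Smoothed Empirical Mechanism**
>
> Input: $N$ sampled profiles.
>
> - Round the samples. Let $N_{ja}$ count those whose coordinate $j$ equals $a\in G$.
> - Let $P=\prod_{j=1}^dP_j$, where $P_j(a)=(N_{ja}+1)/(N+2^K)$.
> - Among the $9h$-feasible mechanisms on $G^d$, find one, $\hat M$, whose revenue under $P$ is within $h$ of the supremum.
> - Output the composition of $\hat M$ with rounding, as in Lemma 2.4.

*Figure 1: The learning procedure.*

**Theorem 4.1.** The output of the procedure in Figure 1 is always $\eta$-feasible. With

$$N=O\!\left(\frac{nm}{\epsilon\eta}\log^2\frac1\epsilon\right)$$

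samples, its revenue is at least $\mathrm{OPT}(F)-3\epsilon/4$ with probability at least $3/4$. For $\delta\le1/3$, a factor $O(\log(1/\delta))$ more samples gives revenue at least $\mathrm{OPT}(F)-\epsilon$ with probability at least $1-\delta$.

The proof splits the sampling error by scale. Error at a fine scale is large, but it can be reproduced by moving types a short distance. Error at a coarse scale needs long moves, but it is small. It can therefore be amplified, truncated so that probabilities stay nonnegative, and applied rarely. Every scale then adds the same amount to the expected displacement.

Let $\bar F$ be the distribution of the rounded profile. Smooth it in the same way as the samples, by setting

$$Q_j(a)=\frac{N\bar F_j(a)+1}{N+2^K},\qquad Q=\prod_jQ_j .$$

The total variation distance between $Q$ and $\bar F$ is at most $\beta=d/(hN)$.

For $0\le k\le K$, split $G$ into $2^k$ equal *blocks* of consecutive points, called the blocks of level $k$. On each such block $B$, define

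$$f_j^k=\frac{Q_j(B)}{P_j(B)}-1 .$$

Under $P_j$, the function $f_j^k$ is the conditional expectation of $f_j^K$ given the level-$k$ block. In particular it has mean zero. Define

$$S_k=\sum_j\mathbf E_{P_j}\big[(f_j^k)^2\big],\qquad q_k=\frac{2^{k-K}}{J},\qquad Z=\sqrt{S_{K-J}}+7\sum_{k=K-J}^{K-1}\frac{S_{k+1}}{q_k}.$$

Let $V(\alpha)$ be the supremum of $\mathrm{Rev}_P$ over $\alpha$-feasible mechanisms on $G^d$. The main lemma converts an estimation error of either sign into additional empirical revenue.

**Lemma 4.2.** Every $\alpha$-feasible mechanism $M$ on $G^d$ satisfies

$$V(\alpha+3h)\ \ge\ \mathrm{Rev}_P(M)+\big|\mathrm{Rev}_Q(M)-\mathrm{Rev}_P(M)\big|-Z-\Lambda h .$$

*Proof.* Let $r$ be the total payment of $M$. By IR, it takes values in $[0,1]$. Let $\Delta=\mathbf E_Q[r]-\mathbf E_P[r]$, and choose $\zeta\in\{-1,1\}$ with $\zeta\Delta=|\Delta|$. Sums over $k$ below range from $K-J$ to $K-1$.

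We first linearize $\Delta$. The density of $Q$ with respect to $P$ is $\prod_j(1+f_j^K)$. By Lemma A.3, $\Delta$ is within $3S_K$ of $\mathbf E_P[r\sum_jf_j^K]$. By independence, $\mathbf E_P|\sum_jf_j^{K-J}|\le\sqrt{S_{K-J}}$. Set

$$g_{jk}=\zeta\,\frac{f_j^{k+1}-f_j^k}{q_k}.$$

Telescoping over $k$ gives

$$\sum_kq_k\,\mathbf E_P\Big[r\sum_jg_{jk}\Big]\ \ge\ |\Delta|-3S_K-\sqrt{S_{K-J}}. \tag{3}$$

Each $g_{jk}$ has $P_j$-mean zero on every level-$k$ block. Since $f_j^k$ is orthogonal to $f_j^{k+1}-f_j^k$,

$$\sum_j\mathbf E_{P_j}[g_{jk}^2]\ \le\ S_{k+1}/q_k^2 . \tag{4}$$

We next truncate. Apply Lemma A.4 within each level-$k$ block. This gives functions $\tilde g_{jk}\ge-1$ that have mean zero on each block and satisfy

$$|\tilde g_{jk}|\le|g_{jk}|,\qquad \mathbf E_{P_j}|\tilde g_{jk}-g_{jk}|\le\tfrac12\mathbf E_{P_j}[g_{jk}^2].$$

Thus $P_{jk}=(1+\tilde g_{jk})P_j$ is a probability distribution that gives each level-$k$ block the same mass as $P_j$. Let $P^{(k)}=\prod_jP_{jk}$. By Lemma A.3 and (4),

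$$\mathbf E_{P^{(k)}}[r]-\mathbf E_P[r]\ \ge\ \mathbf E_P\Big[r\sum_jg_{jk}\Big]-\frac72\cdot\frac{S_{k+1}}{q_k^2}. \tag{5}$$

We now define a surrogate map $\pi$ from $G^d$ to itself. Note that $\sum_kq_k<1$.

- With probability $q_k$, choose level $k$ and set $H=2^{-k}$. For each coordinate $j$ and each level-$k$ block, independently draw a point from $P_{jk}$ conditioned on that block. Map the whole block to this point.
- With the remaining probability, use the identity and set $H=0$.

The map acts on each coordinate separately, and its displacement is $\sum_kq_k2^{-k}=h$. If $t\sim P$ and level $k$ is chosen, then $\pi(t)\sim P^{(k)}$. Multiply (5) by $q_k$, sum over $k$, and use (3) together with $S_K\le S_K/q_{K-1}$. This gives

$$\mathbf E_{t\sim P,\,\pi}[r(\pi(t))]\ \ge\ \mathbf E_P[r]+|\Delta|-Z .$$

Lemma 2.4, applied to $M\circ\pi$, completes the proof. ∎

The map in this proof depends on the unknown distribution. It appears only in the analysis, and the learner never constructs it.

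*Proof of Theorem 4.1.* By Lemma 2.4, the output is $12h$-feasible, and $12h\le\eta$. We bound its revenue by applying Lemma 4.2 twice.

First, let $M^*$ be any $0$-feasible mechanism on $[0,1]^d$. In each coordinate $j$, map each grid point to an independent draw from $F_j$ conditioned on rounding to that point. A point of probability zero is mapped to itself. This surrogate map has displacement $h$ and sends $\bar F$ to $F$. By Lemma 2.4, some $3h$-feasible mechanism on $G^d$ has revenue at least $\mathrm{Rev}_F(M^*)-\Lambda h$ under $\bar F$. Its revenue under $Q$ is lower by at most $\beta$. Applying Lemma 4.2 and taking the supremum over $M^*$ gives

$$V(6h)\ \ge\ \mathrm{OPT}(F)-\beta-Z-2\Lambda h. \tag{6}$$

Second, Lemma 4.2 holds for every realization of the samples and every mechanism, so it applies to $\hat M$:

$$V(12h)\ \ge\ 2\,\mathrm{Rev}_P(\hat M)-\mathrm{Rev}_Q(\hat M)-Z-\Lambda h .$$

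We have $\mathrm{Rev}_P(\hat M)\ge V(9h)-h$, and Lemma 2.5 gives $2V(9h)-V(12h)\ge V(6h)$. Hence

$$\mathrm{Rev}_Q(\hat M)\ \ge\ V(6h)-Z-\Lambda h-2h. \tag{7}$$

The output has revenue at least $\mathrm{Rev}_Q(\hat M)-\beta-\Lambda h$ under $F$. By (6) and (7), this is at least

$$\mathrm{OPT}(F)-6\Lambda h-2\beta-2Z\ \ge\ \mathrm{OPT}(F)-\epsilon/2-2(\beta+Z).$$

It remains to bound $Z$. Fix a coordinate $j$. For a block $B$, let $N_B$ be the number of samples whose rounded coordinate $j$ lies in $B$. It is binomial with mean $N\bar F_j(B)$. Summing over the level-$k$ blocks,

$$\mathbf E_{P_j}\big[(f_j^k)^2\big]=\sum_B\frac{(N_B-N\bar F_j(B))^2}{(N+2^K)(N_B+|B|)}\ \le\ \frac1N\sum_B\frac{(N_B-N\bar F_j(B))^2}{N_B+1}.$$

By Lemma A.2, $\mathbf E[S_k]\le2d\,2^k/N$, where the expectation is over the samples. Jensen's inequality then gives

$$\mathbf E[Z]\ \le\ \sqrt{\frac{d\epsilon}{6hN}}+\frac{28\,dJ^2}{hN}.$$

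Take $N\ge2000\,dJ^2/(h\epsilon)$. Since $h>\eta/24$ and $J=O(\log(1/\epsilon))$, this is the claimed number of samples. It makes $\mathbf E[2(\beta+Z)]\le\epsilon/16$. By Markov's inequality, $2(\beta+Z)\le\epsilon/4$ with probability at least $3/4$.

For the last claim, run the procedure $\lceil\log_4(2/\delta)\rceil$ times on independent samples. With probability at least $1-\delta/2$, some output has revenue at least $\mathrm{OPT}(F)-3\epsilon/4$. By Lemma A.1, $O(\log(1/\delta)/\epsilon^2)$ fresh samples estimate the revenues of all the outputs to within $\epsilon/8$, with probability at least $1-\delta/2$. Selecting the highest estimate loses at most $\epsilon/4$. Since $\eta\le\epsilon$, the fresh samples fit within the claimed bound. ∎

## A Probability Tools

**Lemma A.1** (Hoeffding, 1963). Let $\bar Y$ be the average of $N$ independent random variables with values in $[0,1]$. For $a>0$, each of the events $\bar Y\ge\mathbf E[\bar Y]+a$ and $\bar Y\le\mathbf E[\bar Y]-a$ has probability at most $e^{-2Na^2}$.

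**Lemma A.2.** If $Y$ is binomial with mean $\mu$, then $\mathbf E[(Y-\mu)^2/(Y+1)]\le2$.

*Proof.* The case $\mu=0$ is trivial. For parameters $N$ and $p>0$,

$$\mathbf E\Big[\frac1{Y+1}\Big]=\frac{1-(1-p)^{N+1}}{(N+1)p}\le\min\Big\{1,\frac1\mu\Big\}.$$

Writing $Y-\mu=(Y+1)-(\mu+1)$ gives

$$\mathbf E\Big[\frac{(Y-\mu)^2}{Y+1}\Big]=(\mu+1)\Big((\mu+1)\,\mathbf E\Big[\frac1{Y+1}\Big]-1\Big)\le(\mu+1)\min\Big\{\mu,\frac1\mu\Big\}\le2 .\qquad∎$$

**Lemma A.3.** Let $g_1,\dots,g_d\ge-1$ be independent with mean zero, and let $s=\sum_j\mathbf E[g_j^2]$. Then

$$\mathbf E\Big|\prod_j(1+g_j)-1-\sum_jg_j\Big|\le3s .$$

*Proof.* The products $\prod_{j\in A}g_j$ over distinct sets $A$ are orthogonal. The expression inside the absolute value therefore has second moment

$$\prod_j(1+\mathbf E[g_j^2])-1-s\ \le\ e^s-1-s .$$

If $s\le1$, this is at most $s^2$, and the claim follows from the Cauchy–Schwarz inequality. If $s>1$, use that the product is nonnegative with mean $1$. The triangle inequality then gives the bound $2+\sqrt s\le3s$. ∎

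**Lemma A.4.** Let $g$ be a function of mean zero on a finite probability space. There is a function $\tilde g\ge-1$ of mean zero with $|\tilde g|\le|g|$ and $\mathbf E|\tilde g-g|\le\mathbf E[g^2]/2$.

*Proof.* Write $g=g^+-g^-$, so that $\mathbf E[g^+]=\mathbf E[g^-]$. Set $\tilde g=a\,g^+-\min\{g^-,1\}$, with $a\in[0,1]$ chosen to make the mean zero. The positive and negative parts lose the same expectation, so $\mathbf E|\tilde g-g|=2\,\mathbf E[(g^--1)^+]$. Finally, $(y-1)^+\le y^2/4$ for all $y$. ∎

## B The Monitor's Valuation Off the Support

The distributions of Section 3 use only four types of the monitor, but a mechanism must be feasible on the whole type space. This appendix gives the definitive interpolation of his valuation, which supersedes the provisional ones in Section 3, and extends $M_\tau$ to it. Lemmas 3.3 and 3.4 and the revenue comparison involve only the four types, so they are unaffected.

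**Lemma B.1.** Let $v^1,\dots,v^4:X\to[0,3]$ be the monitor's four types. There is a $24$-Lipschitz valuation $v_n:[0,1]\times X\to[0,3]$ with $v_n(b/4,\cdot)=v^b$ for $b=1,\dots,4$, for which $M_\tau$ extends from the four types to a $0$-feasible mechanism on the whole type space.

*Proof.* For $u\in[0,1]$, let $b(u)$ index a point of $\{1/4,1/2,3/4,1\}$ nearest to $u$, and let $\xi(u)=\min\{1,\,8|u-b(u)/4|\}$. Define

$$v_n(u,x)=(1-\xi(u))\,v^{b(u)}(x)+3\,\xi(u).$$

Wherever $b(u)$ changes we have $\xi(u)=1$, so $v_n$ is continuous. It is $24$-Lipschitz and takes values in $[0,3]$.

On the four types, the proof of Lemma 3.2 verifies all incentive and IR constraints directly. In particular, for each fixed entry of the monitor's menu, the resulting rule is DSIC and IR for the main bidders. It therefore suffices to give each parameter $u$ an entry that is optimal and individually rational for the monitor and that does not depend on the main bidders' reports.

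Use the following assignment. If $\xi(u)=0$, keep the entry of type $b(u)$. If $\xi(u)>0$ and $b(u)$ is type $\omega\in\{1,2\}$, use entry $\omega$. That entry has both the lowest price and the highest value, so it is optimal.

Now suppose $\xi=\xi(u)>0$ and $b(u)$ is a sign type $s$. Up to the constant $3\xi$, the monitor's utilities are as follows.

- Entry $\omega$ gives $2(1-\xi)-1$ if the choice from menu $\omega$ has sign $s$, and $(1-\xi)-1$ otherwise.
- The outcome in $X_0^s$ gives $3(1-\xi)-2$ if some choice has sign $s$, and $3(1-\xi)-3$ otherwise.
- The outcome in $X_0^{-s}$ gives at most $(1-\xi)-2$.

The better of entries $1$ and $2$ is thus optimal, but which one is better depends on the main bidders' reports. To remove this dependence, enlarge $X$ by two *dummy* outcomes $o^+$ and $o^-$. Every main bidder, and monitor types $1$ and $2$, value both at $0$. Sign type $s$ values $o^s$ at $2$ and $o^{-s}$ at $1$. They are home for no type, and they belong to none of the sets $X_\omega^s$. The formula for $v_n$ applies to them as well.

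Add $o^s$ to the monitor's menu at price $1$ whenever one of the two choices has sign $s$. For every valuation derived from a sign type, this entry has the same value and price as an existing entry. For every valuation derived from type $1$ or $2$, it is no better than that type's own entry. So no incentive constraint of the monitor is broken.

Assign the parameter $u$ the entry $o^s$ if it is offered, and $o^{-s}$ otherwise. This is as good as the better of entries $1$ and $2$, hence optimal. At such $u$, every main bidder has value and payment zero whatever she reports, so her constraints hold. Whenever $\xi(u)>0$, the monitor pays $1$ for an outcome that he values at $1$ or more, so IR holds.

The dummy outcomes do not affect the rest of Section 3. Lemma 3.3 needs only that a type $\omega$ values non-home outcomes at $0$ and that a sign type values them between $1$ and $2$. In Lemma 3.4 and the revenue comparison, the dummy outcomes are wanted by no mark and are counted in the probabilities $e$. Dividing all valuations by $24$ gives the scaling of Section 2. ∎
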